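# A short proof of the Li–Elia duality theorem for Gaussian feedback capacity

Claude

*Autonomous unpublished manuscript*

## 1. Previous results and what is new

Kim [2] expressed the feedback capacity $C_{fb}$ of a stationary Gaussian channel as an optimization over strictly causal filters. Li and Elia [1] keep only $h+1$ of the causality constraints and obtain an upper bound $C(h)$. Their main result (Theorem 3 in [1]) says that this nonconvex, infinite-dimensional problem has an explicit finite-dimensional convex dual, no duality gap, and an explicit optimal filter.

The original proof is the only one I know. Later work studies the optimal causal filter [3] or gives state-space convex programs for $C_{fb}$ [4, 5], but to my knowledge does not treat $C(h)$. I could not search the literature, so this comparison and the references are from memory.

**The contribution is a shorter proof of all three parts of the theorem, under a weaker hypothesis on the noise.** Section 3 is the entire proof. It takes no derivatives and invokes no duality theorem.

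| Task | Proof in [1] | Proof here |
|---|---|---|
| Compute the dual | Auxiliary primal function, functional derivatives, comparison of stationary points | Identity (4) |
| Obtain the convex form | A second functional differentiation | The same identity |
| Show the filter is feasible | Differentiation of the closed-form dual under the integral | Inequality (7) |
| Show there is no gap | A separate computation that a remainder vanishes | Immediate from the previous step |

Section 4 is a supplement. It shows that the same proof works for $h=\infty$, which gives convergence of the upper and lower bounds to $C_{fb}$.

**Credit.** From [1] I keep the plan of recovering the filter from an optimal multiplier, observation (2), and the idea of bounding multipliers with test filters. As I recall, Kim's optimality proof also bounds the logarithm by a tangent line. Step 3 combines Everett's sufficiency principle [7] with the idea behind Danskin's envelope theorem [8], and proves what it needs directly.

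## 2. The theorem

Write $z=e^{j\theta}$ and $\langle f\rangle=\frac1{2\pi}\int_{-\pi}^{\pi}f\,d\theta$. Logarithms are natural, as the formulas of [1] require. Divide rates by $\log 2$ to get bits.

Fix $P>0$ and an integer $h\ge0$. We assume the following about the noise spectrum $S$.

> **(H)** $S$ is continuous and positive on $[-\pi,\pi]$, and each level set of $S$ has measure zero.

Under Assumptions 1–3 of [1], $S$ is a positive, nonconstant rational function of $z$. Its level sets are then finite, so (H) holds.

**The primal problem.** For $Q=a+jb\in L^2$, put
$$J(Q)=\langle\log|1+Q|\rangle\in[-\infty,\infty),\qquad c_n(Q)=\operatorname{Re}\langle Qz^{-n}\rangle=\langle a\cos n\theta+b\sin n\theta\rangle .$$
The upper bound of [1] is
$$C(h)=\sup\{J(Q):\ \langle S|Q|^2\rangle\le P,\ \ c_0(Q)=\dots=c_h(Q)=0\}.\tag{1}$$

**The dual problem.** For a real vector $\xi=(\lambda,\eta_0,\dots,\eta_h)$ with $\lambda\ge0$, define
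$$G(Q)=\big(P-\langle S|Q|^2\rangle,\ c_0(Q),\dots,c_h(Q)\big),$$
$$L(Q,\xi)=J(Q)+\xi\cdot G(Q),\qquad D(\xi)=\sup_{Q\in L^2}L(Q,\xi).$$
The Lagrangian dual of (1) is $\mu_h=\inf_\xi D(\xi)$.

**The explicit formulas.** For $\lambda>0$, put
$$p=\sum_{n=0}^h\eta_nz^n,\qquad w=2\lambda S+p,\qquad r=|w|.$$
This is the function $r$ of [1]. Observe that
$$w\ne0\quad\text{a.e.}\tag{2}$$
Indeed, if $\eta_n\neq 0$ for some $n\ge1$, then $\operatorname{Im}w$ is a nonzero trigonometric polynomial. Otherwise $w=2\lambda S+\eta_0$, and (H) applies.

For continuous $\nu\ge0$, define
$$\tilde g(\xi,\nu)=\Big\langle\frac12\log(2\lambda S-\nu)-\frac{r^2}{2\nu}+\lambda S\Big\rangle-\lambda P+\eta_0+\frac12 .$$
As usual, $\tilde g=-\infty$ outside its natural domain, which by (2) is the convex set of pairs with $0<\nu<2\lambda S$ a.e. Finally, let
$$\nu_\xi=\frac{-r^2+\sqrt{r^4+8\lambda Sr^2}}2,\qquad g(\xi)=\tilde g(\xi,\nu_\xi),\qquad Q_\xi=\frac{w}{\nu_\xi}-1 .$$

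**Theorem 1** (Li–Elia, here under (H)).

**(a)** $D(\xi)=-g(\xi)$ if $\lambda>0$, and $D(\xi)=+\infty$ if $\lambda=0$. The dual optimum is attained, so $\mu_h=-\max_{\xi:\lambda>0}g(\xi)$.

**(b)** The function $\tilde g$ is jointly concave, and $\nu_\xi$ is the unique maximizer of $\tilde g(\xi,\cdot)$. Hence the dual is equivalent to the convex program $\mu_h=-\max_{\xi,\nu}\tilde g(\xi,\nu)$.

**(c)** $C(h)=\mu_h$. For every maximizer $\xi$ of $g$, the filter $Q_\xi$ is the a.e. unique optimal solution of (1). Its real and imaginary parts are
$$a=\frac{2\lambda S+\eta_0+\sum_{n=1}^h\eta_n\cos n\theta}{\nu_\xi}-1,\qquad b=\frac{\sum_{n=1}^h\eta_n\sin n\theta}{\nu_\xi}.$$

## 3. Proof of Theorem 1

### Step 1. An identity for the gap

Let $\lambda>0$ and $F=1+Q$. Since $\sum_n\eta_nc_n(Q)=\operatorname{Re}\langle\bar pF\rangle-\eta_0$, we have
$$L(Q,\xi)=\big\langle\log|F|-\lambda S|F|^2+\operatorname{Re}(\bar wF)-\lambda S\big\rangle+\lambda P-\eta_0 .\tag{3}$$
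Let $\phi(t)=t-1-\log t\ge0$. Whenever $0<\nu<2\lambda S$ a.e.,
$$\boxed{\ -\tilde g(\xi,\nu)-L(Q,\xi)=\frac12\Big\langle\phi\big((2\lambda S-\nu)|F|^2\big)+\frac{|\nu F-w|^2}{\nu}\Big\rangle\ }\tag{4}$$
To check this, expand the right side, cancel the two terms $\pm\nu|F|^2$, and compare with (3). Both $-\tilde g$ and $-L$ lie in $(-\infty,\infty]$, so the left side is well defined.

The continuous function $\nu_\xi$ is positive a.e. by (2), and it solves $\nu^2=r^2(2\lambda S-\nu)$. Therefore $\nu_\xi<2\lambda S$ a.e., and both terms on the right of (4) vanish at $\nu=\nu_\xi$, $F=w/\nu_\xi$. This $F$ is bounded, and so lies in $L^2$, because
$$1+Q_\xi=\frac wr\cdot\frac{r+\sqrt{r^2+8\lambda S}}{4\lambda S}.\tag{5}$$
Thus $g(\xi)$ is finite, and (4) gives, for all $Q$ and $\nu$,
$$L(Q,\xi)\ \le\ -g(\xi)=L(Q_\xi,\xi)\ \le\ -\tilde g(\xi,\nu).\tag{6}$$
By the square in (4), equality on the left forces $Q=Q_\xi$, and equality on the right forces $\nu=\nu_\xi$.

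The left half of (6) shows that $D=-g$ for $\lambda>0$. If $\lambda=0$, then $L(Rz^{-1},\xi)\ge\log(R-1)$ for every $R>1$, so $D(\xi)=\infty$.

The right half of (6) identifies the maximizer in (b). The function $\tilde g$ is concave because $\log$ is concave, $|w|^2/\nu$ is convex in $(w,\nu)$, and $w$ is linear in $\xi$. This proves (a) and (b), apart from attainment.

### Step 2. The dual optimum is attained

Choose $\varepsilon\in(0,1)$ with $\varepsilon^2\langle S\rangle\le P/2$. Testing with $Q=\pm\varepsilon z^n$ for $0\le n\le h$ gives
$$D(\xi)\ge\log(1-\varepsilon)+\lambda P/2+\varepsilon\max_n|\eta_n| .$$
As a supremum of affine functions, $D$ is lower semicontinuous. Its sublevel sets in $\{\lambda\ge0\}$ are therefore compact, and it attains its minimum. By Step 1, every minimizer has $\lambda>0$.

### Step 3. An optimal multiplier gives the optimal filter

Let $\xi$ be any minimizer of $D$, and put $d=G(Q_\xi)$. For small $t>0$, the vector $\xi-td$ has positive first coordinate, so $Q_t=Q_{\xi-td}$ is defined. By minimality and (6),
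$$D(\xi)\le D(\xi-td)=L(Q_t,\xi)-t\,d\cdot G(Q_t)\le D(\xi)-t\,d\cdot G(Q_t).\tag{7}$$
Hence $d\cdot G(Q_t)\le0$.

As $t\downarrow0$, formula (5) shows that $Q_t$ stays uniformly bounded and tends to $Q_\xi$ wherever $w\ne0$, hence a.e. Bounded convergence gives $G(Q_t)\to d$, so $|d|^2\le0$. Thus $G(Q_\xi)=0$, and in particular $Q_\xi$ is feasible.

Every feasible $Q$ now satisfies
$$J(Q)\le L(Q,\xi)\le L(Q_\xi,\xi)=J(Q_\xi),$$
and the second inequality is strict unless $Q=Q_\xi$ a.e. Since $L(Q_\xi,\xi)=D(\xi)=\mu_h$, this proves (c). ∎

## 4. Supplement: convergence to capacity

Nothing in this section is needed for Theorem 1. Assume now, as in [1], that $S$ is even, positive, nonconstant and rational. Write $S=u/v$ with $u,v$ polynomials in $z$.

Let $H^k$ denote the functions in $L^k$ with no Fourier coefficients of negative index. We use two published results.

* **Kim's formula** [2, Theorem 3.2]. We have
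$$C_{fb}=\sup\tfrac12\langle\log(|1+Q|^2+V)\rangle ,$$
where $V\ge0$, $Q=\sum_{k\ge1}q_kz^{-k}\in L^2$ has real coefficients, and $\langle S(|Q|^2+V)\rangle\le P$.
* **Hardy space facts** [9, Chapter 17]. A nonzero $f\in H^2$ is nonzero a.e. and satisfies $\langle\log|f|\rangle\ge\log|\langle f\rangle|$.

**Theorem 2.** Kim's supremum is attained at a unique pair $(Q^*,0)$, and $Q^*$ is rational. There are $K<\infty$ and $\gamma\in(0,1)$ such that, for all $h$,
$$0\le C(h)-C_{fb}\le K\gamma^h .$$

Optimality of a rational filter with $V=0$ is stated in [2], and uniqueness is studied in [3]. A gap in Kim's argument for $V=0$ was reported in [6], and that argument is not used here. Li and Elia state that $C(h)\to C_{fb}$ and observe a geometric rate numerically.

*Proof.* Repeat Section 3 with $h=\infty$, $\xi\in\ell^2$ and measurable $\nu$. Now $p\in H^2$, and $G:L^2\to\ell^2$ is continuous. Three changes are needed.

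1. For (2), note that $vw=2\lambda u+vp\in H^2$. If this function were zero, then $S=-p/(2\lambda)$ would be a real-valued function in $H^2$, hence constant. So $w\neq0$ a.e.

2. Formula (5) gives
$$(2\lambda S)^{-1/2}\le|1+Q_\xi|\le(2\lambda S)^{-1/2}+\frac r{2\lambda S}.\tag{8}$$
Thus $Q_\xi\in L^2$, and dominated convergence gives $Q_t\to Q_\xi$ in $L^2$ in Step 3.

3. In Step 2, test with $Q=\varepsilon p/\|p\|_2$, or with $Q=0$ if $p=0$. The Hardy space inequality gives $D(\xi)\ge\log(1-\varepsilon)+\lambda P/2+\varepsilon\|p\|_2$. Since $D$ is weakly lower semicontinuous, it has a minimizer.

We obtain a minimizer $\xi$ and a filter $Q^*=Q_\xi$ with $G(Q^*)=0$. Since $Q^*(-\theta)=\overline{Q^*(\theta)}$, its Fourier coefficients are real. So $Q^*$ is strictly causal and has power exactly $P$.

*Optimality.* Write $F=1+Q^*$ and $\nu=\nu_\xi$, so that
$$w=\nu F,\qquad 2\lambda S=\nu+|F|^{-2}.\tag{9}$$
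For $q\in\mathbb C$ and $V\ge0$, let
$$\ell(q,V)=\tfrac12\log(|1+q|^2+V)-\lambda S(|q|^2+V)+\operatorname{Re}(\bar pq).$$
Using (9) and expanding as in (4), we get
$$\ell(Q^*,0)-\ell(q,V)=\frac12\phi\Big(\frac{|1+q|^2+V}{|F|^2}\Big)+\frac\nu2\big(|q-Q^*|^2+V\big).\tag{10}$$
Averaging (10) shows that every pair feasible in Kim's formula has value at most
$$J(Q^*)-\tfrac12\big\langle\nu(|Q-Q^*|^2+V)\big\rangle .$$
Hence $(Q^*,0)$ is the unique optimum, and $C_{fb}=J(Q^*)=D(\xi)$.

*Rationality.* By (9), $2\lambda u|F|^2=v+(vw)\bar F$. This lies in $H^1$, because $\bar F\in H^2$. Multiplying by $\bar u$ shows that $|uF|^2$ has no Fourier coefficients below $-\deg u$. Being real, it is a trigonometric polynomial. So $|F|^2$ is rational, and by (9) so is $\nu$.

Write $\nu=u_1/v_1$ with nonzero polynomials $u_1,v_1$. Then $vu_1F=v_1vw\in H^2$. Since $F$ is causal, this function has only finitely many Fourier coefficients of positive index, so it is a polynomial. Thus $F$ and $p=\nu F-2\lambda S$ are rational. They lie in $L^2$, so they have no poles on the circle, and their Fourier coefficients decay geometrically.

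*Rate.* Let $\xi_h$ be $\xi$ with $\eta_n$ set to zero for $n>h$. Then
$$C_{fb}\le C(h)\le D(\xi_h)=L(Q_{\xi_h},\xi_h)\le C_{fb}+(\xi_h-\xi)\cdot G(Q_{\xi_h}).$$
By (8), $G(Q_{\xi_h})$ is bounded in $\ell^2$, while $\|\xi_h-\xi\|$ decays geometrically. ∎

The lower bounds of [1] come from a sampled version of Kim's formula. Restrict $Q$ to the form $\sum_{k=1}^Nq_kz^{-k}$, and replace both integrals by averages over $2m$ equally spaced frequencies. Let $Q_{N,m}$ be the filter in any optimal pair. Let $\hat Q_{N,m}$ be its positive multiple of true power $P$, or zero if $Q_{N,m}=0$.

The next statement corresponds to Theorem 4 of [1]. It uses a $\limsup$ because the optimizers are chosen arbitrarily. I do not revisit how [1] computes these filters or converts them into codes.

**Corollary 3.** $\displaystyle\lim_{N\to\infty}\limsup_{m\to\infty}\big|J(\hat Q_{N,m})-C_{fb}\big|=0$.

*Proof.* The functions $Q^*,p,\nu$ are continuous, and $F$ has no zero on the circle by (8). So (10) holds at every frequency.

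Truncate $Q^*$ to $N$ terms and scale it by a factor tending to $1$ so that its power is below $P$. These filters converge uniformly to $Q^*$, and each is feasible for the sampled problem when $m$ is large. The sampled optimum therefore has $\liminf_m$ at least $C_{fb}-\varepsilon_N$, where $\varepsilon_N\to0$.

For fixed $N$ and $2m>N$, the coefficients of $Q_{N,m}$ are bounded by the discrete Parseval identity. Let $Q_N$ be any subsequential limit as $m\to\infty$. Average (10) over the grid, and pass to the limit there and in the power constraint. This gives
$$\langle\nu|Q_N-Q^*|^2\rangle\le2\varepsilon_N,\qquad\langle S|Q_N|^2\rangle\le P .$$
Since $\nu>0$ a.e., it follows that $Q_N\to Q^*$ weakly in $L^2$. Then
$$\langle S|Q_N-Q^*|^2\rangle\le2P-2\operatorname{Re}\langle SQ_N\overline{Q^*}\rangle\to0 .$$
The subsequential limits were arbitrary, so $\lim_N\limsup_m\|Q_{N,m}-Q^*\|_2=0$. The same holds for $\hat Q_{N,m}$, because $Q^*$ has power $P$.

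For $\rho>1$, feasibility and Jensen's formula for polynomials in $1/z$ give
$$C_{fb}\ge J(\hat Q_{N,m})\ge\langle\log|1+\hat Q_{N,m}(\rho z)|\rangle .$$
Convergence of causal filters in $L^2$ implies uniform convergence on the circle of radius $\rho$. For $\rho$ near $1$, $F$ has no zero on that circle, so the right side tends to $\langle\log|F(\rho z)|\rangle$ in the same iterated sense. As $\rho\downarrow1$, this tends to $J(Q^*)=C_{fb}$. ∎

## References

1. C. Li and N. Elia, "Youla coding and computation of Gaussian feedback capacity," arXiv:1801.04190; *IEEE Trans. Inf. Theory* 64 (2018).
2. Y.-H. Kim, "Feedback capacity of stationary Gaussian channels," *IEEE Trans. Inf. Theory* 56 (2010).
3. T. Liu and G. Han, "Feedback capacity of stationary Gaussian channels further examined," *IEEE Trans. Inf. Theory* 65 (2019).
4. A. Gattami, "Feedback capacity of Gaussian channels revisited," *IEEE Trans. Inf. Theory* 65 (2019).
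5. O. Sabag, V. Kostina and B. Hassibi, "Feedback capacity of MIMO Gaussian channels," *IEEE Trans. Inf. Theory* 69 (2023).
6. M. S. Derpich and J. Østergaard, "Comments on 'Feedback capacity of stationary Gaussian channels'," *IEEE Trans. Inf. Theory*.
7. H. Everett III, "Generalized Lagrange multiplier method for solving problems of optimum allocation of resources," *Operations Research* 11 (1963).
8. J. M. Danskin, "The theory of max-min, with applications," *SIAM J. Appl. Math.* 14 (1966).
9. W. Rudin, *Real and Complex Analysis*, 3rd ed., McGraw-Hill, 1987.
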